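\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pd}{\partial}
\newcommand{\ind}{\mathbf{1}}

\title{Asymptotically exponential exit times of the Chafee-Infante equation\\ with general small L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the first exit time of the Chafee-Infante equation from the full domain of attraction of a stable state, whenever its mean is finite, is asymptotically exponential for every small additive L\'evy noise with a logarithmic moment. Neither regular variation nor non-degeneracy is assumed. For reduced domains a weaker tail condition suffices, and we show that it is sharp. For regularly varying noise we also determine the exit rate.
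\end{abstract}

\section{Introduction}

Bistable systems with small heavy-tailed forcing have been proposed as models of abrupt climate transitions \cite{Di99}. On the line their exit times are asymptotically exponential, with a mean that is polynomial in the noise intensity \cite{IP06}. Debussche, H\"ogele and Imkeller \cite{DHI11,DHI13} proved this for the exit of the Chafee-Infante equation from a reduced domain of attraction. They assume hyperbolic equilibria and a symmetric pure jump noise, regularly varying with index $\alpha\in(0,2)$. They also assume that one large jump can cause the exit (H.1) and that large jumps rarely land near the separatrix (H.2). The most general later result known to us is due to H\"ogele \cite{Ho19}. It admits all $\alpha>0$, multiplicative noise and other reaction terms, but keeps regular variation, hyperbolicity and the counterparts of (H.1) and (H.2).

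Let $X^\e$ solve the Chafee-Infante equation with additive noise $\e L$. We show that the exponential law needs none of these hypotheses. It holds for the full domain of attraction, for every parameter $\la>\pi^2$ and for every L\'evy process $L$ with a logarithmic moment, unless the mean exit time is infinite. The noise may be Gaussian, have bounded jumps, or act in a single direction. For the reduced domains of \cite{DHI11} it suffices that the L\'evy measure has tails $o(1/\log r)$, and the result fails for tails $O(1/\log r)$. For regularly varying noise we recover the rate of \cite{DHI11}, and we obtain it without (H.2) if the noise is stable or $\la<4\pi^2$.

For space-time white noise the exponential law goes back to \cite{MOS89,Br91}. In finite dimensions, exits that need several jumps are treated in \cite{IPW09,WR26}. These works describe how the exit occurs, whereas our proof of the exponential law does not. Deducing the law from a loss of memory is classical \cite{MOS89,Br96,LM20}. We obtain the loss of memory from a coupling that reverses the order of two solutions, an idea used for ergodicity by Butkovsky and Scheutzow \cite{BS20}. To construct it for arbitrary noise we compare four solutions, as in the decoupling argument for quadratic forms in \cite{CTV06}.

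Section 2 states the results. Section 3 contains the small deviation estimates and the coupling, and Section 4 applies them to the exit times.

\section{Preliminaries and the main results}

Let $H=H^1_0(0,1)$ with norm $\|x\|=|\pd_\zeta x|_2$, where $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,1)$. Let $\cC=C[0,1]$ carry the norm $|\cdot|_\infty$ and the pointwise order. We identify numbers with constant functions and put $e_1(\zeta)=\sin\pi\zeta$. Throughout, $L$ is a c\`adl\`ag L\'evy process in $H$ with L\'evy measure $\nu$, possibly with drift and Gaussian part. For $\la>\pi^2$, $f(z)=-\la(z^3-z)$ and $x\in\cC$ consider
\begin{equation}\label{sys}
\pd_tX^\e=\pd_\zeta^2X^\e+f(X^\e)+\e\dot L,\qquad X^\e(t,0)=X^\e(t,1)=0\ \ (t>0),\qquad X^\e(0)=x .
\end{equation}
The solution $X^\e(t;x)$ is defined pathwise in Section 3. For $x\in H$ it is the usual mild solution. We write $u=X^0$. The following facts are classical, see \cite{CI74} and \cite[Section 5.3]{He81}.

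\begin{prop}\label{CI}
There are finitely many equilibria: $0$, a pair $\pm\phi$ with $0<\phi<1$ on $(0,1)$, and, only if $\la>4\pi^2$, some that change sign. Each solution $u(t;x)$ converges in $H$ to an equilibrium $\psi$. The largest Dirichlet eigenvalue of $\pd_\zeta^2+f'(\psi)$ is negative for $\psi=\pm\phi$ and positive otherwise.
\end{prop}

Let $D^\pm\subset\cC$ be the domains of attraction of $\pm\phi$ and $\sS=\cC\setminus(D^+\cup D^-)$ the separatrix. By symmetry we only treat $D=D^+$.

\begin{defn}
With $B_\delta$ denoting open $|\cdot|_\infty$-balls, put $D(0)=D$ and
\[
D(\delta)=\{x\in\cC~|~B_\delta(u(t;x))\subset D\text{ for all }t\ge0\},\qquad\delta>0 .
\]
Given numbers $\delta_\e\ge0$, the first exit time and its mean are
\[
\tau_x=\tau_x(\e)=\inf\{t\ge0~|~X^\e(t;x)\notin D(\delta_\e)\},\qquad m_\e=\EE[\tau_\phi(\e)]\in(0,\infty].
\]
\end{defn}

Thus $\delta_\e=0$ gives the full domain, and $\delta_\e=\e^\gamma$ the reduced domain of \cite{DHI11}. We use two hypotheses, of which the first implies the second.

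\medskip\noindent\textbf{(M) Logarithmic moment:} $\int_{\|y\|>1}\log\|y\|\,\nu(\dd y)<\infty$.

\smallskip\noindent\textbf{(T) Logarithmic tail:} $\nu(\|y\|>r)\log r\to0$ as $r\to\infty$.

\begin{thm}\label{main}
For every $\la>\pi^2$ there is $\delta_0>0$ with the following property. Let $0\le\delta_\e\le\delta_0$ and $\beta\in(0,1)$. Assume either (M), or (T) and $\delta_\e\ge\e^\gamma$ for some $\gamma\in(0,1)$. Then for small $\e$ there are random variables with
\[
\underline\tau(\e)\le\tau_x(\e)\le\bar\tau(\e)\qquad\text{for all }x\in D(\delta_\e+\e^\beta),
\]
such that both $\tau=\underline\tau(\e)$ and $\tau=\bar\tau(\e)$ satisfy
\begin{equation}\label{law}
\lim_{\e\to0}\ \sup_{t\ge0}\big|\PP(\tau>t)-e^{-t/m_\e}\big|=0 .
\end{equation}
Along those $\e$ for which $m_\e<\infty$, both satisfy $\EE[e^{-\theta\tau/m_\e}]\to1/(1+\theta)$ for every $\theta>-1$. In particular
\begin{equation}\label{laplace}
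\EE\Big[\sup_{x\in D(\delta_\e+\e^\beta)}\exp\big(-\theta\tau_x(\e)/m_\e\big)\Big]\longrightarrow\frac1{1+\theta},
\end{equation}
and the same holds for the infimum.
\end{thm}

Next let $\nu$ be regularly varying with index $\alpha>0$. This means that $\nu(\e^{-1}\,\cdot\,)/h(\e)$ converges weakly, on sets bounded away from $0$, to a measure $\mu\ne0$, where $h$ is regularly varying at $0$ with index $\alpha$. Then $\mu(rA)=r^{-\alpha}\mu(A)$, see \cite{HL06}, and (M) holds. Put
\[
\la^+(\e)=\nu(\{y~|~\phi+\e y\notin D\}),\qquad\mu_-=\mu(\{y~|~\phi+y\in D^-\}),\qquad\mu_0=\mu(\{y~|~\phi+y\in\sS\}).
\]
Hypothesis (H.1) of \cite{DHI11} says that $\mu_-+\mu_0>0$, and (H.2) implies $\mu_0=0$.

\begin{thm}\label{rate}
Let $\la>\pi^2$, let $\nu$ be regularly varying with index $\alpha>0$, and let $\delta_\e\to0$. Then
\begin{equation}\label{bounds}
\mu_-\le\liminf_{\e\to0}\frac1{h(\e)m_\e}\le\limsup_{\e\to0}\frac1{h(\e)m_\e}\le\mu_-+\mu_0 .
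\end{equation}
Under (H.1) we have $\la^+(\e)m_\e\to1$, so that $1/m_\e$ can be replaced by $\la^+(\e)$ in \eqref{laplace}, in each of the following cases:
\begin{itemize}
\item[(a)] $\mu_0=0$;
\item[(b)] $\la<4\pi^2$;
\item[(c)] $\delta_\e\ge\e^\gamma$ for some $\gamma\in(0,1)$, and $\la^+(\e)/h(\e)\to\mu_-+\mu_0$. The latter holds for every $\alpha$-stable $\nu$.
\end{itemize}
\end{thm}

The initial values in \cite{DHI11} belong to $D(\e^\gamma+\e^{2\gamma})$. So case (a), with $\delta_\e=\e^\gamma$ and $\beta=2\gamma$, contains the main theorem of that paper and extends it to all $\gamma<1/2$.

\begin{thm}\label{sharp}
For all $c>0$ and $\gamma\in(0,1)$ there are a symmetric compound Poisson process $L$ with $\limsup_{r\to\infty}\nu(\|y\|>r)\log r=c$ and a sequence $\e_n\to0$ with the following property. If $0\le\delta_\e\le\e^\gamma$, then no sequence $m_n\in(0,\infty]$ satisfies $\sup_t|\PP(\tau_\phi(\e_n)>t)-e^{-t/m_n}|\to0$.
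\end{thm}

The case $m_\e=\infty$ does occur. Let $\delta_\e=0$ and $L=\ell_1\sin2\pi\zeta$ with $\ell_1$ a real symmetric $\alpha$-stable process. Then $X^\e(t;0)$ is odd about $\zeta=1/2$ and so lies in $\sS$, while $X^\e(t;\phi)$ stays strictly above it and never exits. If we add $\ell_2\phi$, with $\ell_2$ independent, symmetric and stable of index $\alpha'\in(\alpha,2)$, then $m_\e<\infty$. Here (H.1) fails, but Theorem \ref{main} applies.

Two questions are left open. We do not know whether (T) suffices for the full domain. Nor do we know whether $\mu_0>0$ is possible when $\la\ge4\pi^2$, which affects the rate but not the exponential law.

\section{Small Deviations and the Reversal of Order}

Constants $c,C>0$ may change from line to line and never depend on $\e$. We put $\La=|\log\e|$.

\subsection{Pathwise Estimates}

Let $S(t)$ be the Dirichlet heat semigroup and $\ell$ a c\`adl\`ag path in $H$ with $\ell(0)=0$. Later $\ell=\e L$. The convolution of $S$ with $\dd\ell$ is
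$\xi(t)=\ell(t)+\int_0^t\pd_\zeta^2S(t-s)\ell(s)\,\dd s$.
Since $|\pd_\zeta^2S(t)y|_\infty\le Ct^{-3/4}e^{-t}\|y\|$, we have
\[
\xi^*_t:=\sup_{s\le t}|\xi(s)|_\infty\le C\sup_{s\le t}\|\ell(s)\| .
\]
The solution driven by $\ell$ is $X(t;x)=V(t)+\xi(t)$, where $V$ is the mild solution of $\pd_tV=\pd_\zeta^2V+f(V+\xi)$, $V(0)=x$. It has the usual flow property.

The difference of two solutions with the same path solves a linear heat equation whose potential is an average of values of $f'$. Hence solutions preserve order, and
\begin{equation}\label{upper}
|X(t;x)-X(t;y)|_\infty\le e^{\la t}|x-y|_\infty,\qquad|X(t;x)-X(t;y)|\le Ce^{\la t}|x-y|_2\,e_1\quad(t\ge1).
\end{equation}
If $x\ge y+\rho e_1$ with $\rho\ge0$, and both solutions are bounded by $M(s)$ at time $s$, then
\begin{equation}\label{lower}
X(t;x)-X(t;y)\ge\rho\exp\Big(-\int_0^t\big(\pi^2+3\la M(s)^2\big)\dd s\Big)e_1 .
\end{equation}
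We have $f'\le\la$, $f$ decreases on $[1,\infty)$, and $f(1+g)\le-\la g^3$ for $g\ge0$. Therefore $1+\xi_t^*+(2\la s)^{-1/2}$ and $u(s;x)+\xi^*_te^{2\la s}$ are supersolutions of the equation for $V$ on $(0,t]$. Together with the analogous subsolutions they give, for all $x\in\cC$,
\begin{equation}\label{apriori}
|X(t;x)|_\infty\le1+2\xi_t^*+(2\la t)^{-1/2},\qquad|X(t;x)-u(t;x)|_\infty\le2\xi^*_te^{2\la t}.
\end{equation}
In particular $u(1;\cC)$ is relatively compact, by parabolic smoothing. We measure the noise by
\[
\omega_T(\ell)=\sup\{\|\ell(t)-\ell(s)\|~|~0\le s\le t\le\min(s+1,T)\},
\]
and fix $R\ge1$ such that $\omega_T(\ell)\le1$ implies $|X(t;x)|_\infty\le R$ for $1\le t\le T$ and all $x$.

The set $D$ is open. It is also increasing, because $\phi$ is the only equilibrium $\ge\phi$. Define the height above the separatrix by
\[
d(x)=\sup\{a\in\RR~|~x-a\in D\}.
\]
Then $d$ is increasing and $d(x+a)=d(x)+a$, so $d$ is $1$-Lipschitz. Also $|d(x)|\le|x|_\infty+1$.

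\begin{lem}\label{height}
We have $D=\{d>0\}$, $\sS=\{d=0\}$ and $D^-=\{d<0\}$. For each $r$ there is $c_r>0$ such that $d(x+ae_1)\ge d(x)+c_ra$ whenever $|x|_\infty\le r$ and $0\le a\le1$.
\end{lem}

\begin{proof}
Since $D^\pm$ are open and disjoint, $D=\{d>0\}$ and $\{d=0\}\subset\sS$. Let $y\in\sS$ with $d(y)<0$. The solutions from $y$ and $y-d(y)$ converge to unstable equilibria $\psi\le\tilde\psi$. By the first integral of $\psi''+f(\psi)=0$, an unstable equilibrium satisfies $\min\psi=-\max\psi$ and is determined up to sign by its maximum. Hence $\psi=\tilde\psi$. The difference of the two solutions is thus positive, tends to $0$, and solves a linear equation whose potential tends to $f'(\psi)$. This contradicts the positivity of the largest eigenvalue.

For the last statement we may assume $d(x)=0$ and $a>0$, after enlarging $r$. By \eqref{lower} and \eqref{upper}, for $c_r$ small,
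\[
u(1;x+ae_1-c_ra)\ge u(1;x)+(c-Cc_r)ae_1\ge u(1;x+c_ra)\in D.\qedhere
\]
\end{proof}

Consequently $B_\delta(z)\subset D$ if and only if $d(z)\ge\delta$. For $z\in H$ nothing changes if the ball is taken in $H$, as in \cite{DHI11}. Indeed, if $z-a\in D^-$, then by \eqref{upper} also $z-a\chi\in D^-$ for a cut-off function $\chi\in H$ close to $1$ in $L^2$.

\begin{lem}[Repulsion from the separatrix]\label{repel}
There are $T_0\ge1$ and $0<\eta\le\min(1,d(\phi))$ with the following properties.
\begin{itemize}
\item[i)] Let $z\in\sS$ with $|z|_\infty\le2R+1$, let $x,y$ be within distance $\eta$ of $z$, and let $\omega_{T_0}(\ell)\le\eta$. If $x\ge y+\rho e_1$ with $\rho\ge0$, then $X(T_0;x)\ge X(T_0;y)+2\rho e_1$.
\item[ii)] If $x\in D$, $|x|_\infty\le R$ and $t\ge T_0$, then $d(u(t;x))\ge2\min(d(x),\eta)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U_z(t)$ be the solution operator of $\pd_tw=\pd_\zeta^2w+f'(u(t;z))w$. The closure $\mathcal K$ of $u(1;\sS)$ is a compact, positively invariant subset of $\sS$. For $z\in\mathcal K$ the potential tends to $f'(\psi)$ with $\psi$ unstable, so $U_z(n)e_1\ge4e_1$ for some integer $n\ge1$. Then $U_{z'}(n)e_1\ge2e_1$ for $z'$ near $z$. By compactness, for each $z\in\mathcal K$ this last inequality holds with some $n\le N$, where $N$ is fixed. Concatenation gives $U_z(t)e_1\ge c\,2^{t/N}e_1$ on $\mathcal K$. With a smaller $c$ the same holds for all $z\in\sS$ with $|z|_\infty\le2R+1$.

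Let $M=\max(2,2/c_R)$ and choose $T_0$ such that $U_z(t)e_1\ge2Me_1$ for $t\ge T_0$. By \eqref{upper} and \eqref{apriori}, the potential in the equation for $X(t;x)-X(t;y)$ is within $C\eta$ of $f'(u(t;z))$. For small $\eta\le1/M$ this gives i) with the factor $M$ in place of $2$. If $\ell=0$, it gives the same at all times $t\in[T_0,2T_0]$.

For ii) put $z=x-d(x)$ and $a=\min(d(x),\eta)$. For $t\in[T_0,2T_0]$ we get $u(t;x)\ge u(t;z+ae_1)\ge u(t;z)+Mae_1$, and so $d(u(t;x))\ge2a$ by Lemma \ref{height}. Larger $t$ follow by iteration.
\end{proof}

Put $T_1=T_0+1$ and
\[
q(x)=\Big(\min\big(\eta,\ \inf_{t\ge0}d(u(t;x))\big)\Big)^+ .
\]
By Lemma \ref{repel} ii), applied to $u(1;x)$, the infimum may be restricted to $t\le T_1$. Hence $q$ is increasing and Lipschitz, $q(\phi)=\eta$, and
\begin{equation}\label{q}
q(u(t;x))\ge q(x),\qquad q(u(T_1;x))\ge\min(2q(x),\eta),\qquad q(x)\ge c'_r\min(d(x),1)\ \text{ if }|x|_\infty\le r .
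\end{equation}
The last bound follows from \eqref{lower} and Lemma \ref{height} by comparing $x$ with $x-d(x)$. Thus $D=\{q>0\}$, and $D(\delta)=\{q\ge\delta\}$ for $0<\delta\le\eta$. All these sets are increasing. We fix
\[
\delta_0=\eta/4,\qquad b=\phi-r_0,\quad\text{with $r_0>0$ so small that }q(b)\ge\eta/2 .
\]

\begin{lem}[Relaxation]\label{relax}
There are $a_0,C_0>0$ with $C_0a_0\le\eta/4$ such that the following holds for $0<a\le a_0$, $\omega_T(\ell)\le a$, $0\le\delta\le\delta_0$ and $0\le t\le T$.
\begin{itemize}
\item[i)] If $q(x)\ge\delta+C_0a$, then $X(t;x)\in D(\delta)$, and $|X(t;x)-\phi|_\infty\le C_0a$ if $t\ge C_0|\log a|$.
\item[ii)] If $|x-\phi|_\infty\le a$, then $|X(t;x)-\phi|_\infty\le C_0a$.
\item[iii)] For every $x\in\cC$ we have $X(t;x)\le\phi+C_0a$ if $t\ge C_0|\log a|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q_k=q(X(kT_1;x))$. By \eqref{apriori} and \eqref{q} there is $C_1$ with
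\[
q(X(t;x))\ge q_k-C_1a\quad(kT_1\le t\le(k+1)T_1),\qquad q_{k+1}\ge\min(2q_k,\eta)-C_1a .
\]
Take $C_0\ge2C_1$. In case i) we get $q_{k+1}\ge\min(\frac32q_k,\frac34\eta)$ by induction. So the solution stays in $D(\delta)$, and after time $C|\log a|$ it stays in $\{q\ge\eta/2\}$. In case ii) it stays in that set from the start.

The map $u(1;\cdot)$ sends $\{q\ge\eta/2\}$ into a compact subset of $D$, and $\phi$ is linearly stable. Hence there is $T_2$ with $|u(T_2;x)-\phi|_\infty\le\frac12\min(|x-\phi|_\infty,1)$ on $\{q\ge\eta/2\}$. While the solution is in this set, its distances $y_k$ from $\phi$ at successive multiples of $T_2$ satisfy $y_{k+1}\le\frac12\min(y_k,1)+Ca$. With \eqref{upper} and \eqref{apriori} for intermediate times, i) and ii) follow for large $C_0$. For iii) compare $x$ with $\max(x,\phi)$.
\end{proof}

Let $L^{\rm s}$ denote $L$ without its jumps of norm greater than $1$. Doob's inequality gives $\EE\sup_{t\le T}\|L^{\rm s}(t)\|^2\le C(T+T^2)$.

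\begin{lem}\label{quiet}
Under (T), $\PP(\omega_{K\La}(\e L)>\e^\beta)\to0$ for all $K>0$ and $\beta\in(0,1)$. This remains true if any jumps of norm greater than $1$ are removed from $L$.
\end{lem}

\begin{proof}
Let $s=(1-\beta)/2$. A jump of norm greater than $\e^{-s}$ occurs before time $K\La$ with probability at most $K\La\,\nu(\|y\|>\e^{-s})\to0$. The norms of the jumps in $(1,\e^{-s}]$ have an expected sum of at most $C\La\e^{-s}$, and $\EE\sup_{t\le K\La}\|L^{\rm s}(t)\|\le C\La$. Apply Markov's inequality at the level $\e^{-2s}$.
\end{proof}

\subsection{A Coupling that Orders Two Solutions}

Let $\lL=\pd_\zeta^2+f'(\phi)$. Denote its largest eigenvalue by $-\kappa<0$, the gap to the next eigenvalue by $\kappa'>0$, and the normalized positive eigenfunction by $\varphi$. Then $ce_1\le\varphi\le Ce_1$ and $|e^{t\lL}x|_\infty\le Ce^{-\kappa t}|x|_\infty$. The noise may be orthogonal to $\varphi$, so a linear approximation cannot order two solutions. We use the quadratic term, which has a sign because $\phi>0$.

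\begin{prop}\label{order}
Let $L$ satisfy (T) and not be deterministic. There are $p,K_1,K_2>0$ and a coupling $(L^0,L^1)$ of two copies of $L$ with the following property. For small $\e$, $T=K_1\La$ and all $z$ with $|z-\phi|_\infty\le\e^{1/2}$, the solutions $X^i$ driven by $\e L^i$ satisfy
\[
\PP\big(X^1(T+1;z)-X^0(T+1;z)\ge\e^{K_2}e_1\big)\ge p .
\]
\end{prop}

\begin{proof}
Let $K_1=6/\kappa'$. Take independent processes $M_0,M_1,M_0',M_1'$ distributed as $L(\cdot/2)$, and a further independent copy $\tilde L$ of $L$. For $i,j\in\{0,1\}$ the process
\[
L^{ij}(t)=M_i(t\wedge1)+M'_j(t\wedge1)+\tilde L((t-1)^+)
\]
is a copy of $L$. We take $L^i=L^{i0}$. Let $\phi+Y^{ij}$ be the solution from $z$ driven by $\e L^{ij}$. Then
\[
\dd Y^{ij}=\big(\lL Y^{ij}+G(Y^{ij})\big)\dd t+\e\,\dd L^{ij},\qquad G(y)=-\la(3\phi y^2+y^3).
\]
The event $\eE$ that $\omega_{T+1}(\e L^{ij})\le\e^{1/2}$ for all $i,j$ has probability $1-o(1)$. On $\eE$, Lemma \ref{relax} ii) gives $|Y^{ij}|_\infty\le C_0\e^{1/2}$ up to time $T+1$. Put $W^j=Y^{1j}-Y^{0j}$ and $w_j=e^{\kappa T}\langle W^j(T),\varphi\rangle$.

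\paragraph{Claim 1:} There are $p,c_1>0$, independent of $z$, with $\PP(\eE\cap\{w_0\ge c_1\e^2\})\ge p$ for small $\e$.

\smallskip
Let $Z$ solve $\dd Z=\lL Z\,\dd t+\dd(M_1-M_0)(t\wedge1)$, $Z(0)=0$, and define $Z'$ likewise from $M_1'-M_0'$. Almost surely $\sup_te^{\kappa t}|Z(t)|_\infty<\infty$. So $Z,Z'$ are independent and identically distributed in the separable Hilbert space with scalar product
\[
Q(Z,Z')=\int_0^\infty e^{\kappa t}\langle\phi\varphi,Z(t)Z'(t)\rangle\,\dd t .
\]
As $L$ is not deterministic, the support of their law contains a nonzero point. With positive probability both lie close to it, and then $Q(Z,Z')>0$. Hence there are $p,c_1,C_2>0$ such that, with probability at least $5p$,
\begin{equation}\label{good}
Q(Z,Z')\ge c_1,\qquad|Z(t)|_\infty+|Z'(t)|_\infty\le C_2e^{-\kappa t}\quad(t\ge0).
\end{equation}
We work on the intersection of this event with $\eE$ and put $\|g\|_*=\sup_{t\le T}e^{\kappa t}|g(t)|_\infty$. Convolution with $e^{t\lL}$ has norm at most $CT$ for $\|\cdot\|_*$.

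Let $y=Y^{00}$, $v=Y^{10}-y$ and $v'=Y^{01}-y$. Variation of constants gives $\|v-\e Z\|_*\le CT\e^{1/2}\|v\|_*$, and similarly for $v'$. Therefore
\[
\|v\|_*+\|v'\|_*\le C\e,\qquad\|v-\e Z\|_*+\|v'-\e Z'\|_*\le CT\e^{3/2}.
\]
In $\Sigma=W^1-W^0=Y^{11}-y-v-v'$ the noise and the initial value cancel. Thus $\Sigma(t)=\int_0^te^{(t-s)\lL}\Gamma(s)\,\dd s$, where
\begin{align*}
\Gamma&=\big[G(y+v+v'+\Sigma)-G(y+v+v')\big]+\big[G(y+v+v')-G(y+v)-G(y+v')+G(y)\big]\\
&=O(\e^{1/2})\,\Sigma-6\la\big(\phi+O(\e^{1/2})\big)vv' .
\end{align*}
This gives first $\|\Sigma\|_*\le CT\e^2$ and then $\|\Gamma+6\la\e^2\phi ZZ'\|_*\le CT\e^{5/2}$. Consequently
\[
w_1-w_0=\int_0^Te^{\kappa s}\langle\Gamma(s),\varphi\rangle\,\dd s=-6\la\e^2\big(Q(Z,Z')+O(T^2\e^{1/2}+e^{-\kappa T})\big).
\]
By \eqref{good}, $\max(|w_0|,|w_1|)\ge c_1\e^2$ with probability at least $5p-o(1)$. Exchanging $M_0$ with $M_1$, or $M_0'$ with $M_1'$, shows that the four variables $\pm w_0,\pm w_1$ have the same law. So $\PP(w_0\ge c_1\e^2)\ge5p/4-o(1)$, which proves the claim.

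\paragraph{Claim 2:} On $\eE\cap\{w_0\ge c_1\e^2\}$ we have $W^0(T+1)\ge\e^{3+\kappa K_1}e_1$ for small $\e$.

\smallskip
On $[1,T+1]$ the function $W=W^0$ solves $\pd_tW=\lL W+\chi W$ with $|\chi|\le\sigma:=C\e^{1/2}$. Let $g_1=e^{\kappa t}\langle W,\varphi\rangle$ and $g_2=e^{\kappa t}|W-\langle W,\varphi\rangle\varphi|_2$. Almost everywhere,
\[
|g_1'|\le\sigma(|g_1|+g_2),\qquad g_2'\le-\kappa'g_2+\sigma(|g_1|+g_2).
\]
With $\vartheta=4\sigma/\kappa'\le1$ this yields $(g_2-\vartheta|g_1|)'\le-\frac{\kappa'}2(g_2-\vartheta|g_1|)$. Hence
\[
g_2(T)\le\vartheta w_0+Ce^{-\kappa'T/2}=\vartheta w_0+C\e^3=o(w_0).
\]
Now evolve the two components of $W(T)$ separately for one unit of time. As in \eqref{lower} and \eqref{upper}, we obtain $W(T+1)\ge e^{-\kappa T}(cw_0-Cg_2(T))e_1\ge c\,\e^{2+\kappa K_1}e_1$. The proposition follows with $K_2=3+\kappa K_1$.
\end{proof}

\section{Asymptotic first exit times}

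From now on $0\le\delta_\e\le\delta_0$, and $\e$ is small. The exit time $\tau_x$ is increasing in $x$, so $\bar\tau=\sup_{x\in\cC}\tau_x$ is the supremum over the constants $x=1,2,\dots$. Put $F_x(t)=\PP(\tau_x>t)$ and $\bar F(t)=\PP(\bar\tau>t)=\sup_xF_x(t)$. A superscript $(s)$ marks an exit time computed with the noise $L(s+\cdot)-L(s)$. Since $\bar\tau>s+t$ implies $\bar\tau>s$ and $\bar\tau^{(s)}>t$,
\begin{equation}\label{submult}
\bar F(s+t)\le\bar F(s)\bar F(t).
\end{equation}

\subsection{Loss of Memory and the Time Spent near the Separatrix}

\begin{prop}[Loss of memory]\label{memory}
Under (T), $\Xi_\e:=\sup_{t\ge0}\big(\bar F(t)-F_b(t)\big)\to0$.
\end{prop}

\begin{proof}
If $L$ is deterministic, Lemma \ref{relax} gives $\tau_b=\infty$. Otherwise take $T$ and $(L^0,L^1)$ from Proposition \ref{order}, independent of $L$. Let $T'=K_3\La$, with $K_3>C_0$ chosen below, and $T''=T'+T+1$. Let $\hat L^i$ follow $L$ up to time $T'$ and have the increments of $L^i$ afterwards. Fix $x\ge b$. Let $\hat X^0$ start at $x$ with noise $\e\hat L^0$, and let $\hat X^1$ start at $b$ with noise $\e\hat L^1$.

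The event $\eE$ that $\omega_{T''}(\e\hat L^i)\le\e^{3/4}$ for $i=0,1$ has probability $1-o(1)$. On $\eE$ neither solution exits before $T''$, and both are within $\e^{1/2}$ of $\phi$ during $[C_0\La,T'']$. During $[C_0\La,T']$ their difference solves a linear equation whose potential is within $\kappa/2$ of $f'(\phi)$. Hence
\[
|\hat X^0(T')-\hat X^1(T')|_\infty\le C\e^{\kappa(K_3-C_0)/2}.
\]
This bound involves only the noise up to $T'$. Put $z=\hat X^1(T')$. For $K_3$ large, \eqref{upper} gives $\hat X^0(T'')\le X^0(T+1;z)+\e^{K_2}e_1$, while $\hat X^1(T'')=X^1(T+1;z)$. By Proposition \ref{order}, the event $A=\{\hat X^0(T'')\le\hat X^1(T'')\}$ has probability at least $p-\PP(\eE^c)$.

On $\eE$ we also have $\hat X^1(T'')\ge b$. For $t\ge T''$ the Markov property, applied to each solution separately, gives
\[
F_x(t)-F_b(t)\le\PP(\eE^c)+\EE\Big[\ind_\eE\big(F_{\hat X^0(T'')}-F_{\hat X^1(T'')}\big)(t-T'')\Big]\le\PP(\eE^c)+\Xi_\e\,\PP(A^c).
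\]
For $t<T''$ the left side is at most $\PP(\eE^c)$. Taking suprema over $x$ and $t$ we find $\Xi_\e\le(1-p)\Xi_\e+2\PP(\eE^c)$.
\end{proof}

In the full domain a solution may stay near $\sS$ for a long time without exiting. The next proposition shows that this takes up a negligible fraction of time. The idea is that a long stay near $\sS$ makes survival sensitive to the earlier state, which Proposition \ref{memory} rules out.

\begin{prop}\label{linger}
Assume (M) and put $X_k=X^\e(kT_0;\phi)$. Then, uniformly in $n\ge1$ as $\e\to0$,
\[
\sum_{k=0}^{n-1}\PP\big(\tau_\phi>nT_0,\ X_k\not\ge b\big)\le C+n\cdot o(1).
\]
\end{prop}

\begin{proof}
Let $I_k=(kT_0,(k+1)T_0]$, $J_{-1}=0$ and
\[
J_k=\sup_{t\in I_k}\e^2\|L^{\rm s}(t)-L^{\rm s}(kT_0)\|^2+\sum_{t\in I_k,\ \|\Delta_tL\|>1}\log(1+\e\|\Delta_tL\|),\qquad k\ge0 .
\]
By (M) and dominated convergence, $\EE J_k=\EE J_0\to0$.

\paragraph{Claim 1:} For $0\le\rho\le1$, the solution started at time $kT_0$ from $X_k-\rho e_1$ is, at time $(k+1)T_0$, at most $X_{k+1}-\rho\,e^{-C(1+J_{k-1}+J_k)}e_1$.

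\smallskip
Let $g$ start at time $kT_0$ from $|X_k|_\infty+1$, solve $g'=-\la g^3$, and jump by $\e\|\Delta_tL\|$ whenever $\|\Delta_tL\|>1$. The supersolution argument for \eqref{apriori}, with $\xi$ the convolution of $\e L^{\rm s}$ alone, bounds both solutions by $1+C\sqrt{J_k}+g$ on $I_k$. Between jumps $(\log(1+g))'\le-\frac\la2(g^2-1)$, and the jumps of $\log(1+g)$ sum to at most $J_k$. So
\[
\int_{I_k}g^2\,\dd t\le T_0+\frac2\la\big(\log(2+|X_k|_\infty)+J_k\big).
\]
Finally $\log(2+|X_k|_\infty)\le C(1+J_{k-1})$ by \eqref{apriori}. The claim follows from \eqref{lower}.

\smallskip
We now fix some constants. Let $\rho_0=\frac12\min(r_0,\eta)$ and $\mathcal B=\{x~|~x\ge b+\rho_0\}$. By Lemma \ref{height} there is $\eta'\in(0,\eta/4]$ such that $|x|_\infty\le R$ and $d(x)\le\eta'$ imply $x-\frac12\rho_0e_1\notin D$. By \eqref{q} there is $0<a\le\min(a_0,\eta)$ such that $C_0a\le\rho_0$, and $q(x)\ge C_0a$ whenever $|x|_\infty\le R$ and $d(x)>\eta'$. Call $k$ \emph{calm} if $J_{k-1},J_k\le j_0$, where $j_0>0$ is so small that then $\e L$ oscillates by at most $a$ on $I_{k-1}\cup I_k$. For calm $k$ we have $|X_k|_\infty\le R$. Split $\{0,\dots,n-1\}$ into the disjoint sets
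\[
\mathcal N=\{k\text{ calm},\ d(X_k)\le\eta'\},\qquad\mathcal R=\{k\text{ calm},\ X_k,X_{k+1}\in\mathcal B\},\qquad\mathcal O=\text{all other }k .
\]
Every $k$ with $X_k\not\ge b$ lies in $\mathcal N\cup\mathcal O$.

\paragraph{Claim 2:} $\#\mathcal O\le C\big(1+\sum_{k<n}J_k\big)$.

\smallskip
At most $2j_0^{-1}\sum_{k<n}J_k$ indices are not calm. In a run of consecutive calm indices, those before the first $k'$ with $d(X_{k'})>\eta'$ lie in $\mathcal N$. By Lemma \ref{relax} i), those from $k'+C_0|\log a|/T_0$ on lie in $\mathcal R$. So each run contains boundedly many elements of $\mathcal O$.

\paragraph{Claim 3:} Let $\chi_k=\ind\{\tau_b^{(kT_0)}\le(n-k)T_0\}$. On $\{\tau_\phi>nT_0,\ \chi_0=0\}$ we have
\[
\#\mathcal N\le C\Big(1+\sum_{k<n}J_k+\sum_{k\le n}\chi_k\Big).
\]
For $k\le n$ define the safety margin
\[
\rho(k)=\sup\big\{\rho\in[0,\rho_0]~\big|~\tau^{(kT_0)}_{X_k-\rho e_1}>(n-k)T_0\big\},\qquad\Phi_k=\log\frac{\rho_0}{\rho(k)}\ge0 .
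\]
If $X_k\in\mathcal B$ and $\chi_k=0$, then $X_k-\rho_0e_1\ge b$ and so $\Phi_k=0$. In particular $\Phi_0=0$. By Claim 1 and monotonicity,
\[
\Phi_{k+1}-\Phi_k\le C(1+J_{k-1}+J_k)\quad\text{for all }k<n,
\]
so all $\Phi_k$ are finite. For $k\in\mathcal R$ it follows that $\Phi_{k+1}-\Phi_k\le C\chi_{k+1}$. For $k\in\mathcal N$ the choice of $\eta'$ gives $\rho(k)\le\rho_0/2$. Lemma \ref{repel} i) with $z=X_k-d(X_k)$ then gives $\rho(k+1)\ge2\rho(k)$, that is, $\Phi_{k+1}-\Phi_k\le-\log2$. Summing over $k$,
\[
0\le\Phi_n\le-\#\mathcal N\log2+C\sum_{k\le n}\chi_k+C\Big(\#\mathcal O+\sum_{k<n}J_k\Big).
\]
With Claim 2 this proves Claim 3.

\smallskip
If $\tau_\phi>nT_0$, then $\bar\tau^{(kT_0)}>(n-k)T_0$. Hence $\PP(\tau_\phi>nT_0,\ \chi_k=1)\le\Xi_\e$ for every $k\le n$. Taking expectations in Claims 2 and 3, and bounding the count by $n$ on $\{\chi_0=1\}$, we see that the sum in the proposition is at most $C+Cn(\EE J_0+\Xi_\e)$.
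\end{proof}

\subsection{The Exponential Law}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\beta'\in(\beta,1)$, let $\eE=\{\omega_{C_0\La}(\e L)\le\e^{\beta'}\}$, and put
\[
\underline\tau=\ind_\eE\,\tau_b^{(C_0\La)}.
\]
By Lemma \ref{relax}, on $\eE$ each solution from $D(\delta_\e+\e^\beta)$ stays in $D(\delta_\e)$ up to time $C_0\La$ and is then $\ge b$. So $\underline\tau\le\tau_x\le\bar\tau$ for these $x$, which include $\phi$. By Lemma \ref{quiet} and Proposition \ref{memory}, the distribution functions of $\underline\tau$, $\tau_b$, $\tau_\phi$ and $\bar\tau$ differ uniformly by $o(1)$.

Let $\bar m=\EE[\bar\tau]$. Lemmas \ref{relax} and \ref{quiet} give $\bar m/\La\to\infty$. If $\bar m=\infty$, then $\bar F\equiv1$ by \eqref{submult}. Hence $\PP(\underline\tau=\infty)=1-o(1)$, so $m_\e=\infty$ and \eqref{law} holds. It remains to consider $\e$ with $\bar m<\infty$.

By Helly's theorem, each sequence of such $\e\to0$ has a subsequence along which $\bar F(\bar mt)\to g(t)$ at all continuity points of a right-continuous nonincreasing function $g$. Markov's inequality and \eqref{submult} give $\bar F(2k\bar m)\le2^{-k}$. Therefore $\int_0^\infty g\,\dd t=1$. Also $g(s+t)\le g(s)g(t)$ for $s,t>0$.

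\paragraph{Claim:} For $0<s<s'$ there are $s_\e\in[s\bar m,s'\bar m]$ with $\PP(\tau_\phi>s'\bar m,\ X^\e(s_\e;\phi)\not\ge b)\to0$.

\smallskip
Under (M), apply Proposition \ref{linger} with $n=\lfloor s'\bar m/T_0\rfloor$ and average over those $k<n$ with $kT_0\ge s\bar m$. Under (T) with $\delta_\e\ge\e^\gamma$, take $s_\e=s\bar m$. If no exit has occurred, then $q\ge\e^\gamma$ at time $s_\e-C_0\La$. By Lemma \ref{quiet} and Lemma \ref{relax} i) with $\delta=0$, the solution is then $\ge b$ at time $s_\e$, outside an event of probability $o(1)$.

\smallskip
The Markov property at $s_\e$ now yields
\[
\bar F((s+t)\bar m)\ge\PP\big(\tau_\phi>s_\e,\ X^\e(s_\e;\phi)\ge b\big)F_b(t\bar m)\ge\big(F_\phi(s'\bar m)-o(1)\big)F_b(t\bar m).
\]
Thus $g(s+t)\ge g(s')g(t)$ at continuity points. By right-continuity $g(s+t)=g(s)g(t)$ for all $s,t>0$, and so $g(t)=e^{-t}$. We conclude that $\underline\tau/\bar m$ and $\bar\tau/\bar m$ converge in law to $EXP(1)$.

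By \eqref{submult}, $\bar F(k\bar m)\le\bar F(\bar m)^k$, and $\bar F(\bar m)\to e^{-1}$. Hence $e^{\theta'\bar\tau/\bar m}$ is uniformly integrable as $\e\to0$ for each $\theta'<1$. This gives $m_\e/\bar m\to1$, then \eqref{law}, and the convergence of the Laplace transforms for all $\theta>-1$.
\end{proof}

\subsection{The Exit Rate for Regularly Varying Noise}

\begin{proof}[Proof of Theorem \ref{rate}]
Write $h=h(\e)$. By Theorem \ref{main}, $F_\phi(1/h)=\exp(-1/(hm_\e))+o(1)$. We estimate this probability by separating the large jumps, as in \cite{IP06,DHI11}.

\paragraph{Claim 1:} $\liminf F_\phi(1/h)\ge e^{-\mu_--\mu_0}$.

\smallskip
For $0<\delta<\eta$ the set $A_\delta=\{y\in H~|~q(\phi+y)\le\delta\}$ is closed and bounded away from $0$, and $\mu(A_\delta)\downarrow\mu_-+\mu_0$ as $\delta\downarrow0$. Fix $\delta$, a small $a>0$, $s=\min(1,\alpha/2)$ and an integer $j>\alpha/s$. Call a jump large if its norm exceeds $r=a/(4j\e)$, and let $L'$ be $L$ without its large jumps. Since $\int_{\|y\|>1}\|y\|^s\nu(\dd y)<\infty$, we have $\PP(\sup_{t\le2}\|L'(t)\|>r)\le Cr^{-s}$. The jumps of $L'$ are bounded by $r$, so the strong Markov property gives
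\[
\PP\Big(\sup_{t\le2}\|L'(t)\|>2jr\Big)\le(Cr^{-s})^j=o(h).
\]
Thus $\omega_{1/h+1}(\e L')\le a$ with probability $1-o(1)$. Large jumps arrive at rate $O(h)$. With probability $1-o(1)$, those up to time $1/h+1$ are therefore more than $C_0|\log a|$ apart from each other and from time $0$.

Suppose in addition that none of them has $\e\Delta_tL\in A_\delta$. By Lemma \ref{relax} and induction, the solution is within $C_0a$ of $\phi$ just before each large jump. Just after it, $q\ge\delta-Ca\ge\delta_\e+C_0a$, provided $a$ and $\e$ are small. So no exit occurs. Since $\limsup\nu(\e^{-1}A_\delta)/h\le\mu(A_\delta)$, we obtain $\liminf F_\phi(1/h)\ge e^{-\mu(A_\delta)}$. Let $\delta\to0$.

\paragraph{Claim 2:} Let $A=\{y~|~d(\phi+y)<-\delta\}$ with $\delta>0$, or, if $\delta_\e\ge\e^\gamma$, let $A=\{y~|~\phi+y\notin D\}$. Then $F_\phi(1/h)\le\exp(-\nu(\e^{-1}A)/h)+o(1)$.

\smallskip
Let $\sigma$ be the first time with $\e\Delta_\sigma L\in A$. It is exponential with rate $\nu(\e^{-1}A)=O(h)$, which we may assume positive. It is independent of the process obtained by removing these jumps from $L$, and $\PP(\sigma>C_0\La)\to1$. Fix $\beta\in(0,1)$, with $\beta>\gamma$ in the second case. Lemma \ref{quiet} and Lemma \ref{relax} iii), applied on $[\sigma-C_0\La,\sigma]$, give $X^\e(\sigma-;\phi)\le\phi+C_0\e^\beta$ with probability $1-o(1)$. Then
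\[
d(X^\e(\sigma;\phi))\le d(\phi+\e\Delta_\sigma L)+C_0\e^\beta<\delta_\e,
\]
so $\tau_\phi\le\sigma$.

\smallskip
The first set in Claim 2 is open and increases to $\{y~|~\phi+y\in D^-\}$ as $\delta\downarrow0$. Hence the two claims prove \eqref{bounds}. In case (a), $\la^+(\e)/h\to\mu_-$ by the portmanteau theorem, and the assertion follows. In case (c) it follows from Claim 1 and the second set in Claim 2. For stable $\nu$ one has $\nu(\e^{-1}\,\cdot\,)=\e^\alpha\nu$, so the condition in (c) holds.

In case (b) we show that $\mu_0=0$. The only unstable equilibrium is $0$. It is hyperbolic, with unstable direction $e_1$. As $f$ is a polynomial on the Banach algebra $H$, the map $u(t;\cdot)$ is real analytic, and the local stable manifold of $0$ is the graph of a real analytic function over $e_1^\perp$. Both facts follow from the analytic implicit function theorem, applied to the integral equations in \cite[Sections 3.4 and 5.2]{He81}. By Lemma \ref{height} each line in direction $e_1$ meets $\sS$ at most once, so near $0$ this graph coincides with $\sS\cap H$.

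Now fix $v\in H$. The set $\{r\in\RR~|~\phi+rv\in\sS\}$ is closed and does not contain $0$. By pulling back the graph with $u(t;\cdot)$ for large $t$, we see that near each of its points it is the zero set of an analytic function. Its set of accumulation points is therefore open and closed in $\RR$, hence empty. So every ray meets $\sS-\phi$ in a countable set. By homogeneity $\mu$ is the product of $r^{-1-\alpha}\dd r$ and a finite measure on the unit sphere, and $\mu_0=0$ follows.
\end{proof}

\subsection{Sharpness of the Tail Condition}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $a_k=e^{k!}$, and let $L$ jump by each of $\pm a_k\phi$ at rate $c/(2\,k!)$, for $k\ge1$. We call these the jumps of type $k$. Since $\sum_{k\ge n}1/k!\sim1/n!$, the tail of $\nu$ is as stated. Put $s=\gamma/2$ and define $\e=\e_n$ by $\e a_n=1-\e^s$. Then $\La=n!+o(1)$.

Fix $t>0$ and $\beta\in(\gamma,1)$, and consider the time interval $[0,t\La]$. With probability $1-o(1)$ it contains no jump of type greater than $n$. The jumps of $\e L$ of type less than $n$ have expected total norm at most $C\La\e a_{n-1}=\e^{1-o(1)}$, so their total norm is at most $\e^\beta$ with probability $1-o(1)$. The number of jumps of type $n$ is asymptotically Poisson with mean $ct$.

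Suppose there is at most one jump of type $n$. Before it, the solution from $\phi$ is within $C_0\e^\beta$ of $\phi$. Just after it, the solution is at least $\e^s\phi-C_0\e^\beta$. By Lemma \ref{height} and \eqref{q} we then have $q\ge c'\e^s-C\e^\beta\ge\delta_\e+C_0\e^\beta$. By Lemma \ref{relax} there is no exit.

Suppose instead that there are exactly two jumps of type $n$, both negative, and that $t<s/(2\la)$. After the first one the solution has norm $O(\e^s)$. By \eqref{upper} and \eqref{apriori} its norm remains $O(\e^{s-2\la t})=o(1)$ until the second one, which takes it to $-\phi+o(1)\in D^-$.

Hence, for all small $t>0$,
\[
\tfrac18(ct)^2e^{-ct}\le\liminf_{n\to\infty}\PP(\tau_\phi\le t\La)\le\limsup_{n\to\infty}\PP(\tau_\phi\le t\La)\le\tfrac12(ct)^2 .
\]
If a sequence $m_n$ as in the theorem existed, then along a subsequence $\PP(\tau_\phi\le t\La)\to1-e^{-\varkappa t}$ for some $\varkappa\in[0,\infty]$. The lower bound excludes $\varkappa=0$, and the upper bound excludes $\varkappa>0$.
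\end{proof}

\end{document}
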